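# Averaged frequencies of phase drift solutions of phase oscillators with asymmetric coupling strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chains of phase oscillators with monotone natural frequencies and asymmetric coupling strengths are studied beyond the loss of phase locking. The existence condition of phase-locked solutions is shown to give the exact transition point for every initial state. The averaged frequencies of long chains are then determined throughout the phase drift regime, for initial phase differences on the increasing branch of the coupling function and in the presence of a weak irregularity, which may vanish with the system size. They converge to the natural frequencies, cut off at two explicit levels and shifted by the asymmetry. For the linear gradient this proves the square-root scaling of the frequency diagram with its exact constant, and shows how asymmetry changes it.

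## 1 Introduction

Chains of coupled oscillators serve as models of rhythmic movement, such as swimming and intestinal peristalsis. When the natural frequencies vary too much along the chain, phase locking is lost and the chain splits into frequency plateaus. Ermentrout and Kopell [1] explained the birth of the first pair of plateaus. Daido [2] computed the averaged frequencies against the coupling strength and found scaling properties in this frequency diagram. Recently the scaling of plateaus has been studied in a Ginzburg–Landau medium [3].

The locked states are much better understood. Their existence condition is known exactly on trees [4] and for chains with a pacemaker [5], although existence does not in general imply locking from every initial state [6]. Yamada [7] derived the locked solutions for asymmetric coupling strengths. By applying their existence condition to isolated pieces of the chain, he estimated the transition points, an all-or-none entrainment to a pacemaker, and a square-root law for the frequency of the end plateau. These estimates neglect the interaction across the slipping links. For monotone saturating interactions this interaction tends to a known constant, and the clusters can be calculated [8]. For a periodic coupling function it changes sign during every slip, and its average is the main unknown.

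In this paper we determine this average for long chains, and with it the limiting frequency diagram at any distance from the transition. The main result is Theorem 2. It confirms the frequency law of [7] and shows that the end plateau is half as long as estimated there. It also gives the frequencies between the end plateaus, for any asymmetry.

We present the model in section 2 and obtain the transition point in section 3. Theorem 2 is stated in section 4 and proved in sections 4–6. It is applied to the linear gradient in section 7. In section 8 we discuss the continuous system and the scope of the assumptions.

## 2 Coupled phase oscillators

We consider the chain with free ends,
$$
\dot\theta_j=\omega_j+a_uy_{j+1}-a_dy_j\qquad(j=0,\dots,n).\tag{1}
$$
Link $j=1,\dots,n$ has the phase difference $\psi_j:=\theta_j-\theta_{j-1}$, a strength $K_j\ge1$, and the interaction $y_j:=K_jh(\psi_j)$. We set $y_0=y_{n+1}=0$. The model of [7] has $K_j\equiv1$.

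The function $h$ is odd, $2\pi$-periodic and $C^2$. For some $\psi_*\in(0,\pi)$ we assume
$$
h'>0\text{ on }(-\psi_*,\psi_*),\quad h'<0\text{ on }(\psi_*,2\pi-\psi_*),\quad h(\psi_*)=1,\quad h''(\psi_*)<0 .
$$
This includes $\sin\psi$ and, after normalization, the function used in [7]. The frequencies are monotone, $d_j:=\omega_j-\omega_{j-1}\ge0$. Since $\theta_j\mapsto-\theta_{n-j}$ exchanges $a_u$ and $a_d$, we may take $0<a_u\le a_d$. We write
$$
a:=a_u+a_d,\qquad\gamma:=a_d-a_u,\qquad\lambda:=a_u/a_d,\qquad x^\pm:=\max(\pm x,0).
$$
The phase differences obey
$$
\dot\psi=d+Ly,\qquad(Ly)_j:=a_uy_{j+1}-ay_j+a_dy_{j-1}.\tag{2}
$$

By *averaged frequencies* we mean any limit point $\Omega$ of $(\theta(t)-\theta(0))/t$ as $t\to\infty$. Along a subsequence, the time averages converge to an invariant probability measure on the torus of phase differences. Denoting its expectation by $E$ and putting $\bar y_j:=Ey_j$, we have
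$$
\Omega_j=\omega_j+a_u\bar y_{j+1}-a_d\bar y_j.\tag{3}
$$

Besides the maximum principle, we use two properties of $L$. If $\varphi_0=\varphi_{n+1}=0$, then
$$
\sum_j\varphi_j(L\varphi)_j=-\frac a2\sum_{j=0}^n(\varphi_{j+1}-\varphi_j)^2.\tag{4}
$$
If $\varphi_i=\varphi_k=0$ and $-L\varphi=p\ge0$ between $i$ and $k$, then
$$
0\le\varphi_j\le\min\Bigl(\frac{k-i}{a_d},\frac1\gamma\Bigr)\sum_lp_l.\tag{5}
$$
Indeed, $J_l:=a_d\varphi_l-a_u\varphi_{l+1}$ starts from $J_i\le0$ and has increments $p_l$, while $a_d\varphi_j=\sum_{l=j}^{k-1}\lambda^{l-j}J_l$.

We call a vector $Z$ *admissible* if $Z_j\le K_j$ and $d_j+(LZ)_j\ge0$ on all links. Constants in $[0,1]$ are admissible, and so is the componentwise maximum of admissible vectors. Hence for $\beta=0,1$ there is a largest admissible vector $Z^\beta\ge\beta$ with $Z^\beta_0=Z^\beta_{n+1}=\beta$. It satisfies
$$
d_j+(LZ^\beta)_j=0\quad\text{whenever }Z^\beta_j<K_j,\tag{6}
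$$
since otherwise $Z_j^\beta$ could be raised. By the maximum principle, no other admissible vector with these boundary values satisfies eq. 6.

## 3 Transition point and end plateaus

In this section $K_j\equiv1$ and $S:=Z^0$. We define two levels $\omega_-$ and $\omega_+$ by
$$
\sum_{j=0}^n\lambda^j(\omega_--\omega_j)^+=a_d,\qquad
\sum_{j=0}^n\lambda^{j-n}(\omega_j-\omega_+)^+=a_u.\tag{7}
$$
When $\omega_-\le\omega_+$, we have
$$
a_d\lambda^k(1-S_k)=\sum_{j\ge k}\lambda^j(\omega_--\omega_j)^++\sum_{j<k}\lambda^j(\omega_j-\omega_+)^+,\tag{8}
$$
$$
\Omega_j^*:=\omega_j+a_uS_{j+1}-a_dS_j=\min\bigl(\max(\omega_j,\omega_-),\omega_+\bigr)-\gamma.\tag{9}
$$
To verify this, define $S$ by eq. 8. Then $S\le1$, eq. 7 gives $S_0=S_{n+1}=0$, and subtraction gives eq. 9. Thus $d_k+(LS)_k=\Omega^*_k-\Omega^*_{k-1}\ge0$. This difference is positive only if $\omega_k>\omega_-$ and $\omega_{k-1}<\omega_+$, in which case $S_k=1$. So eq. 6 holds.

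**Theorem 1.** *Every solution of eq. 1 with $K_j\equiv1$ has the following properties.*

1. *If $\omega_->\omega_+$, its phase differences converge to those of a phase-locked solution.*
2. *If $\omega_-<\omega_+$, it is a phase drift solution, with $\Omega_0\le\omega_--\gamma$ and $\Omega_n\ge\omega_+-\gamma$. Moreover, $\psi_j$ is bounded whenever $\omega_j<\omega_-$ or $\omega_{j-1}>\omega_+$.*
3. *If $d_j=0$, then $\psi_j$ crosses no extremum of $h$.*

*Proof.* Since $\dot\psi_j\ge-a(1+h(\psi_j))$, no minimum of $h$ is crossed downward, and $\psi_j$ is bounded below. If $d_j=0$, then also $\dot\psi_j\le a(1-h(\psi_j))$, and no maximum is crossed upward. Thus $\psi_j$ cannot leave an increasing branch of $h$ and is bounded. (In statement 3, crossing means leaving an increasing branch through one of its ends. A link that starts on a decreasing branch may enter an adjacent increasing branch once.)

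Put $M_j:=\limsup y_j(t)$, and suppose $d_j+(LM)_j<0$. Then there is $\mu\in(-1,M_j)$ such that, for large $t$, $\dot\psi_j$ is less than a negative constant whenever $y_j\ge\mu$. So $\psi_j$ passes each interval of $\{h\ge\mu\}$ only downward and in bounded time. Being bounded below, it eventually avoids them all, which contradicts $M_j>\mu$.

Hence $M$ is admissible, and $M\le S$. A link with $S_j<1$ eventually avoids the maxima of $h$, so it is bounded. Equations 3, 8 and 9 now give statement 2.

Let $s$ solve $d+Ls=0$ with zero boundary values. For some constant $\nu$ we have $\omega_j+a_us_{j+1}-a_ds_j=\nu-\gamma$, and summation gives
$$
a_d\lambda^k(1-s_k)=a_d-\sum_{j<k}\lambda^j(\nu-\omega_j)=a_u\lambda^n-\sum_{j\ge k}\lambda^j(\omega_j-\nu).
$$
If $\omega_->\omega_+$, then $\nu<\omega_-$ or $\nu>\omega_+$, and eq. 7 yields $s_k<1$ in either case. Thus $S=s$ and all $\psi_j$ are bounded. The preceding argument, with directions reversed, shows that $M_j':=\liminf y_j$ satisfies $d+LM'\le0$. Therefore $M'\ge s\ge M$ and $y\to s$. The level sets of $h$ are discrete, so $\psi$ converges. ∎

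For a pacemaker at one end of a chain of identical oscillators, only one $d_j$ is nonzero, and we can make it positive by $\theta\mapsto-\theta$. All other phase differences are then bounded. This proves the all-or-none entrainment of [7] for every initial state.

## 4 Frequency profile

Fix $f\in C^1[0,1]$ with $f'>0$. We call the chain with $\omega_j=f(j/n)$ and $K_j\equiv1$ the *ideal chain*. From now on $\omega_\pm$, $S$ and $\Omega^*$ refer to it, and $d^0$ denotes its frequency differences. The coupling strengths may depend on $n$, subject to
$$
C_0^{-1}\le\gamma+a_d/n\le C_0,\qquad\omega_-\le\omega_+ ,\tag{10}
$$
with $C_0$ fixed. This covers fixed asymmetric strengths, symmetric strengths of order $n$, and the crossover between them.

We fix $0<\kappa<1$ and allow either of two irregularities.

**(A) Random link strengths.** Here $\omega_j=f(j/n)$ and $K_j=1+\sigma\xi_j$, where the $\xi_j$ are independent and uniform on $[0,1]$, and
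$$
n^{\kappa-1}/a\le\sigma\le\sigma_0 .
$$
The constant $\sigma_0>0$ depends only on $h$. For symmetric coupling, $\sigma$ may be of order $n^{\kappa-2}$.

**(B) Rounded natural frequencies.** Here $K_j\equiv1$ and $\omega_j=f(m\lfloor j/m\rfloor/n)$, with $m=\lfloor n^\kappa\rfloor$.

**Theorem 2.** *Assume eq. 10 and either (A) or (B). For every $\alpha>0$,*
$$
\max_{\alpha n\le j\le(1-\alpha)n}\Bigl|\,\Omega_j+\gamma-\min\bigl(\max(f(j/n),\omega_-),\omega_+\bigr)\Bigr|\longrightarrow0\qquad(n\to\infty).
$$
*The convergence is uniform over all initial states with $|\psi_j(0)|\le\psi_*$ and $|y_j(0)|\le1$, and over all their averaged frequencies. In case (A) it holds in probability with respect to $\xi$.*

Below, $C$ and $c$ are positive constants independent of $n$ and of the solution, and $n$ is large. Put $\ell:=\lfloor n^{\kappa(1-\kappa)/13}\rfloor$. The irregularity is used only to obtain three properties.

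- **(P1)** $d=d^0+Lb$, where $b_0=b_{n+1}=0$ and $|b_j|\le\ell^{-4}$. Also $d_j/a\le\ell^{-4}$.
- **(P2)** $|y_j(t)|\le1+\ell^{-4}$ for all $j$ and $t$.
- **(P3)** Outside a fixed set $\mathcal C$ of links, $|\psi_j(t)|\le\psi_*$ for all $t$. Any $\ell$ consecutive links include at most $\log^2n$ links of $\mathcal C$.

The bound on $d_j/a$ holds in both cases because $a\ge c$.

In case (B), (P2) is trivial. Let $\mathcal C$ consist of the multiples of $m$. The other links have $d_j=0$ and cannot leave the increasing branch, which gives (P3). Put $\varepsilon_j:=\omega_j-f(j/n)-\text{const}$, with the constant chosen so that $\sum\lambda^j\varepsilon_j=0$. Then $b_k:=-a_d^{-1}\sum_{j\ge k}\lambda^{j-k}\varepsilon_j$ solves the equation in (P1), and $|b_k|\le Cm/n$ by eq. 10.

For case (A) we first note that, for any chain of section 2, the set
$$
\bigl\{\,|\psi_j|\le\psi_*\text{ and }|y_j|\le Z^\beta_j\ \text{ for all $j$ with }Z_j^\beta<K_j\bigr\}\tag{11}
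$$
is forward invariant. The remaining links satisfy $|y_j|\le K_j=Z^\beta_j$ automatically. So eq. 6 gives $\dot\psi_j\le0$ on the face $y_j=Z_j^\beta$, and $\dot\psi_j\ge2d_j\ge0$ on the face $y_j=-Z^\beta_j$. Our initial states lie in this set for $\beta=1$. We take $b=0$ and $\mathcal C:=\{j:Z^1_j=K_j\}$.

Let $\ell_0:=\lfloor n^{\kappa/3}\rfloor$. With probability tending to one, every run of $\ell_0$ links contains at least one link with $\xi_j\le2\log n/\ell_0$, and at most $\log^2n$ links with $\xi_j\le3\log n/\ell_0$. Indeed, for a given run these fail with probabilities at most $n^{-2}$ and $(3e/\log n)^{\log^2n}$.

On this event, within distance $\ell_0$ on each side of any $j$ there is a boundary site or a link with $\xi\le2\log n/\ell_0$. The maximum principle and eq. 5 between these two give
$$
Z^1_j\le1+\frac{2\sigma\log n}{\ell_0}+\frac{C\ell_0^2}{na}\le1+\frac{3\sigma\log n}{\ell_0}.
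$$
This proves (P2). It also shows that $\xi_j\le3\log n/\ell_0$ on $\mathcal C$, which proves (P3).

## 5 Oscillation of the coupling interaction

We fix an invariant measure as in section 2. It inherits (P2) and (P3). Put $R:=1/a$, and rescale time so that $a=1$. In the new units,
$$
c/n\le R\le C,\qquad d_j^0\ge cR/n,\qquad\sum d_j+\sum d^0_j\le CR,\qquad|\dot\psi_j|\le C .
$$
Let $e_j:=d_j+(y_{j+1}-y_j)^2+(y_j-y_{j-1})^2$, so that $\dot\psi_j^2\le Ce_j$. Since $h$ has a periodic primitive, $E[y_j\dot\psi_j]=0$. Equations 2 and 4 then give the usual energy bound (compare [9]),
$$
\sum_jEe_j\le CR.\tag{12}
$$

We next bound how often the $y_j$ can rise and fall. For a function $\varphi$ on a time interval, let
$$
\operatorname{Var}\varphi:=\sup\sum_i|\varphi(t_{i+1})-\varphi(t_i)|^4 ,
$$
the supremum being over partitions. For a compact interval $I$, let $g_I(y)$ be the point of $I$ nearest to $y$. Fix a power of two $T\in[n^3,2n^3)$, and put
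$$
V_j(I):=T^{-1}E\operatorname{Var}_{[0,T]}g_I(y_j).
$$

**Lemma.** *There is $y_*\in(0,1)$, depending only on $h$, such that $\sum_jV_j(I)\le\ell^{1/2}R$ for each fixed compact interval $I\subset(y_*,1)$ and all large $n$.*

The proof uses the entropies of forward–backward diffusion [10], and a two-time version of the interaction identity for conservation laws, which goes back to Varadhan and Tartar (see [11]). We write $V$ and $V_{\mathcal C}$ for the sums of $V_j$ over $j\notin\mathcal C$ and $j\in\mathcal C$. Let $I'\subset(y_*,1)$ be a compact interval containing $I$ in its interior.

*(i) An identity for two times.* Put $g:=g_I$, $q(y):=\int_0^yg$ and $G_j(\psi):=\int_0^\psi g(K_jh)$. With $\Delta$ the increment between times $0$ and $\tau$, define
$$
W_j:=\Delta\psi_j\,\Delta q(y_j)-\Delta y_j\,\Delta G_j(\psi_j).
$$
Writing $\Delta\psi_j$ and $\Delta G_j$ as time integrals and using stationarity, we get
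$$
\sum_jEW_j=\int_0^\tau E\bigl[P(0,t)-P(t,0)\bigr]\,dt,
$$
where
$$
P(t,t'):=\sum_j\Bigl[\dot\psi_j(t)\,q(y_j(t'))+y_j(t)\,g(y_j(t'))\,\dot\psi_j(t')\Bigr].
$$
Insert eq. 2. Since $g$ is Lipschitz, $g(y_j)(Ly)_j=(Lq(y))_j+O(e_j)$. Up to $O(\sum e_j(t'))$, the sum $P$ therefore equals $\sum_j[z_j(Lx)_j+x_j(Lz)_j]$, with $x=y(t)$ and $z=q(y(t'))$. By polarization of eq. 4 this is $-\sum(x_{j+1}-x_j)(z_{j+1}-z_j)$, whatever the asymmetry. Equation 12 gives
$$
\Bigl|\sum_jEW_j\Bigr|\le C\tau R.\tag{13}
$$

*(ii) Links outside $\mathcal C$.* Here $\psi_j=\Psi(y_j)$, where $\Psi$ inverts $K_jh$ on $[-\psi_*,\psi_*]$. The quotient
$$
\frac{h(\psi)-h(\phi)-h'(\phi)(\psi-\phi)}{(\psi-\phi)^2}
$$
extends continuously to $\psi=\phi$, and is negative for $\phi=\psi_*$, $|\psi|\le\psi_*$. It is thus below a negative constant for all $\phi$ near $\psi_*$. We can therefore choose $y_*$ and $\sigma_0$ so that
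$$
\Psi(y)\ge\Psi(x)+\Psi'(x)(y-x)+c(y-x)^2\qquad(y_*<x<1,\ |y|\le K_j).\tag{14}
$$

Let $y'\le y''$ be the values of $y_j$ at the two times. Their order does not affect $W_j$. Also, $W_j$ is linear in $g$ and vanishes for constant $g$. Writing $g(y)=\min I+\int_I\mathbf 1_{y>x}\,dx$, we find
$$
-W_j=\int_{I\cap(y',y'')}(y''-x)(x-y')\Bigl[\frac{\Psi(y'')-\Psi(x)}{y''-x}-\frac{\Psi(x)-\Psi(y')}{x-y'}\Bigr]dx .
$$
By eq. 14 the bracket is at least $c(y''-y')$. The domain of integration has length $|\Delta g(y_j)|$. Hence
$$
-W_j\ge c\,|\Delta g(y_j)|^4.\tag{15}
$$

*(iii) Links in $\mathcal C$.* We claim that $|W_j|\le C\operatorname{Var}_{[0,\tau]}g_{I'}(y_j)$. There are three cases.

- If $y_j$ avoids $I$ during $[0,\tau]$, then $W_j=0$.
- If $y_j$ stays in $I'$, then $\psi_j$ stays on one monotone branch, whose inverse $\Psi$ has bounded second derivative on $I'$. Integrating over the square $[y',y'']^2$,
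$$
W_j=-\tfrac12\iint\bigl(g(x)-g(z)\bigr)\bigl(\Psi'(x)-\Psi'(z)\bigr)\,dx\,dz=O(|\Delta y_j|^4).
$$
- Otherwise $y_j$ meets both $I$ and the complement of $I'$, so the variation is at least $c$. Each full turn of $\psi_j$ contributes at least $|I'|^4$ to it, and $|W_j|\le C|\Delta\psi_j|$.

This proves the claim. The variation is superadditive over adjacent intervals, so $E|W_j|\le C\tau V_j(I')$ when $\tau$ divides $T$. For such $\tau$, eqs. 13 and 15 give
$$
\sum_{j\notin\mathcal C}E|\Delta g(y_j)|^4\le C\tau\bigl(R+V_{\mathcal C}(I')\bigr).\tag{16}
$$

*(iv) From increments to the variation.* We use the Rademacher–Menshov decomposition. Each interval of a partition of $[0,T]$ splits into at most $C\log n$ pieces. Each piece is a dyadic interval of length at least 1, or lies within a dyadic unit interval. Hölder's inequality gives
$$
\operatorname{Var}\varphi\le C\log^3n\,\Bigl[\sum_Q|\Delta_Q\varphi|^4+\sum_{i=0}^{T-1}\Bigl(\int_i^{i+1}|\dot\varphi|\,dt\Bigr)^4\Bigr],
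$$
where $Q$ runs over the dyadic intervals of length at least 1. For $\varphi=g(y_j)$, the last sum is at most $C\int_0^Te_j\,dt$. Applying eq. 16 at each of the $O(\log n)$ lengths, we obtain
$$
V(I)\le C\log^4n\,\bigl(R+V_{\mathcal C}(I')\bigr).\tag{17}
$$

*(v) Closing the estimate.* Let $k:=\lfloor\ell^{1/4}\rfloor$, $j\in\mathcal C$, $|i-j|\le k$ and $\varphi:=g(y_j)-g(y_i)$. From $|\varphi|\le1$ and the inequality $|x-z|^2\le2\bigl|x|x|-z|z|\bigr|$,
$$
\operatorname{Var}\varphi\le C\int_0^T(\varphi^2+\dot\varphi^2)\,dt\le Ck\int_0^T\sum_{|l-j|\le k}e_l\,dt .
$$
Since $\operatorname{Var}^{1/4}$ is a seminorm, $V_j\le8V_i+Ck\sum_{|l-j|\le k}Ee_l$.

Average this over the links $i\notin\mathcal C$ within distance $k$ of $j$, of which there are at least $k/2$, and sum over $j\in\mathcal C$. By (P3), each link is counted at most $C\log^2n$ times. So, for $I$ and likewise for $I'$,
$$
V_{\mathcal C}(I)\le C\log^2n\,\bigl(V(I)/k+kR\bigr).\tag{18}
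$$
Together with eq. 17, this gives $V(I)\le C\log^6n\,(kR+V(I')/k)$.

We iterate through a fixed number $r$ of nested intervals, and end with the trivial bound $V\le Cn$. The result is
$$
V(I)\le CkR\log^6n+Cn(\log^6n/k)^r .
$$
Since $k$ grows as a power of $n$, we can choose $r$ so that the last term is $O(1/n)=O(R)$. Equation 18 completes the proof of the Lemma. ∎

## 6 Phase slips

A slip lowers the interaction around it. We show that almost all slips do so only within a short distance, and deduce that $\bar y$ is close to $S$.

Fix $0<\eta<\min(1/4,1-y_*)$. Constants may now depend on $\eta$. Put
$$
u_j:=(1-\eta)S_j-\eta-b_j-y_j ,
$$
so that $u_0=u_{n+1}=-\eta$. Since $0\le S\le1$,
$$
u_j>0\ \Rightarrow\ y_j<1-\eta,\qquad u_j\le0\ \Rightarrow\ y_j>-\tfrac12.\tag{19}
$$
Divide the set $\{(j,t):u_j(t)>0,\ 0\le t\le T\}$ into components. Two points lie in the same component if they can be joined within the set by moves along time at a fixed link, and moves to an adjacent link at a fixed time. A component is *large* if it contains two links at distance at least $2\ell$, and *small* otherwise. Let $\hat u$ equal $u$ on the large components and $0$ elsewhere.

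*(i) Balance on the large components.* By (P1) and $d^0+LS\ge0$, we have $\dot\psi\ge\eta d^0-Lu$. Where $\hat u_j>0$ we have $u_{j\pm1}\le\hat u_{j\pm1}$, and hence $(Lu)_j\le(L\hat u)_j$. Equation 4 gives
$$
\sum_j\hat u_j\dot\psi_j\ge\eta\sum_jd_j^0\hat u_j.\tag{20}
$$

As a function of $\psi_j$, $u_j$ is positive on one arc of the circle. This arc contains the minimum of $h$ but not the maximum. The integral $A_j$ of $u_j$ over it lies in $[c,C]$.

Consider a maximal time interval with $u_j>0$ that contains neither $0$ nor $T$. If $\psi_j$ leaves the arc at the end where it entered, then $\int u_j\dot\psi_j\,dt=0$. Otherwise the integral is $\pm A_j$, and we call the interval a *forward* or *backward slip*. Slips occur only in $\mathcal C$, and each lies in a single component.

Let $N_j$ be the number of forward slips minus the number of backward slips of link $j$ in large components. Integration of eq. 20 yields
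$$
\frac Rn\sum_j\int_0^T\hat u_j\,dt+\sum_jN_j^-\le C\sum_jN_j^++Cn.\tag{21}
$$
Let $F_j$ count the forward slips in large components for which the preceding slip of link $j$ was also forward. Let $B_j$ count the backward slips in small components. Every other forward slip in a large component is the first slip of the link or follows a backward one. Thus
$$
N_j\le F_j+B_j+1,\qquad\psi_j(T)-\psi_j(0)\ge2\pi(N_j-B_j)-C.\tag{22}
$$

*(ii) Counting the slips.* We prove
$$
E\sum_j(F_j+B_j)=o(TR).\tag{23}
$$
Within distance $\ell^{-2}$ of a maximum of $h$, (P1) and (P2) give
$$
\dot\psi_j\le2\ell^{-4}+1-h(\psi_j)\le C\ell^{-4}.
$$
An upward passage through this neighbourhood therefore spends a time at least $c\ell^2$ inside it. The same holds for a downward passage through the neighbourhood of a minimum.

Call a passage *costly* if, throughout it, some $y_i$ with $|i-j|\le2\ell$ differs from $y_j$ by at least $\eta/4$. By the Cauchy–Schwarz inequality, a costly passage contributes at least $c\ell$ to $\int\sum_{|i-j|\le2\ell}e_i\,dt$. The passages of one link are disjoint in time. By (P3) and eq. 12, the expected total number of costly passages is at most $CTR\log^2n/\ell$.

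Each slip counted by $B_j$ contains a downward passage through a minimum. Its component is small, so at each time some site within distance $2\ell$ has $u_i\le0$. By eq. 19, this passage is costly.

Each slip counted by $F_j$ is separated from the preceding slip by an upward passage through a maximum. If this passage is not costly, it contains a time at which $y_i>1-\eta/2$ for all $|i-j|\le2\ell$. Mark one such time for each of these slips.

Between two consecutive marked times there is a slip of link $j$ in a large component. Follow a path in this component from the slip until it first reaches distance $\ell$ from $j$. By eq. 19, the path cannot cross either marked time. Hence, between these two times, at least $\ell$ of the $y_i$ with $|i-j|\le\ell$ fall from above $1-\eta/2$ to below $1-\eta$.

Each fall contributes $(\eta/2)^4$ to $\operatorname{Var}g_I(y_i)$, where $I:=[1-\eta,1-\eta/2]$. By (P3) and the Lemma, the expected total number of marked times is at most
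$$
n+\frac{C\log^2n}{\ell}\,T\sum_iV_i(I)\le n+\frac{CTR\log^2n}{\ell^{1/2}} .
$$
Since $TR\ge cn^2$, eq. 23 follows.

*(iii) The mean interaction.* Put $\rho_j:=E\dot\psi_j$. Equations 21–23 give
$$
\frac1{nT}\,E\sum_j\int_0^T\hat u_j\,dt=o(1),\qquad\sum_j\rho_j^-=o(R).\tag{24}
$$
On a small component, $u_j\le\sum_{|i-j|\le2\ell}|u_{i+1}-u_i|$. Equation 4 and $-LS\le d^0$ give $\sum(S_{i+1}-S_i)^2\le CR$. With eq. 12 and (P1), the small components therefore contribute $O(\ell n^{-1/2}+\ell^{-3})$ to $n^{-1}\sum Eu_j^+$. We conclude that
$$
\frac1n\sum_j(S_j-\bar y_j)^+\le2\eta+o(1).\tag{25}
$$

We return to the original time unit, in which $\rho_j=\Omega_j-\Omega_{j-1}$ and $\sum\rho_j^-=o(1)$. Let $-L\varphi=\rho^-$ with zero boundary values. By eqs. 5 and 10, $0\le\varphi\le o(1)$. Also
$$
d^0+L(\bar y+b-\varphi)=\rho^+\ge0 .
$$
So $(\bar y+b-\varphi)/(1+2\ell^{-4})$ is admissible for the ideal chain, and $\bar y\le S+o(1)$. As $\eta$ in eq. 25 is arbitrary,
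$$
\frac1n\sum_j|\bar y_j-S_j|\longrightarrow0.\tag{26}
$$

*(iv) The frequencies.* For $\chi\in C^1[0,1]$ put $\chi_j:=\chi(j/n)$. Equations 3 and 9 give
$$
\frac1n\sum_j\chi_j(\Omega_j-\Omega_j^*)=\frac1n\sum_j(\bar y_j-S_j)(a_u\chi_{j-1}-a_d\chi_j)+o(1).
$$
The last factor in the sum is bounded by eq. 10. So the right side tends to zero, uniformly for $\chi$ bounded in $C^1$.

By eq. 24, $\Omega_i\ge\Omega_j-o(1)$ uniformly for $i\ge j$. By eq. 9, $|\Omega^*_i-\Omega^*_j|\le C|i-j|/n$. Take for $\chi$ a nonnegative bump of fixed width $w<\alpha$, placed first just to the right of $j/n$ and then just to the left. We get $|\Omega_j-\Omega_j^*|\le Cw+o(1)$, uniformly for $\alpha n\le j\le(1-\alpha)n$. Letting $w\to0$ proves Theorem 2. ∎

## 7 Linear frequency gradient

We set $f(x)=x$, and let $a_u/n\to D>0$ and $\gamma\to\Gamma$. The sums in eq. 7 become Riemann sums, and $\omega_\pm\to x_\pm$, where
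$$
\int_0^1e^{-\Gamma x/D}(x_--x)^+dx=D=\int_0^1e^{\Gamma(1-x)/D}(x-x_+)^+dx .
$$
The transition lies at $x_-=x_+$. For $x_-<x_+$, the solutions in Theorem 2 satisfy
$$
\Omega_{\lfloor xn\rfloor}\longrightarrow\min\bigl(\max(x,x_-),x_+\bigr)-\Gamma\qquad(0<x<1).\tag{27}
$$
The limit is strictly increasing on $(x_-,x_+)$. Hence the number of distinct averaged frequencies diverges at every point of the phase drift regime, and every plateau in the middle part has length $o(n)$.

For symmetric coupling, put $a_u=a_d=\epsilon=Dn$. Then $x_-=1-x_+=\sqrt{2D}$, and the transition point is $\epsilon_c\sim n/8$.

Suppose that the oscillators start in phase, so that the solution stays in the set (11) with $\beta=0$. We have $Z^0\le Z^1\le1+\ell^{-4}$. Thus $(Z^0+b)/(1+2\ell^{-4})$ is admissible for the ideal chain, and $Z^0\le S+o(1)$. By eq. 8, $1-S_j$ is bounded away from zero for $j\le(x_--\alpha)n$, so these links never slip. Combining this with eq. 27, we obtain for $0<D<1/8$
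$$
\Omega_0\sim\frac12\Bigl(\frac{\epsilon}{\epsilon_c}\Bigr)^{1/2},\qquad
\text{length of the end plateau}\sim\frac n2\Bigl(\frac{\epsilon}{\epsilon_c}\Bigr)^{1/2}.\tag{28}
$$

The first relation is the scaling law estimated in [7]. There it comes from an isolated plateau of length $n(\epsilon/\epsilon_c)^{1/2}$, running at its mean natural frequency. The actual plateau is half as long. The rest of the chain pulls it up to the natural frequency of its inner end, and the two corrections cancel in the frequency.

For fixed strengths with $0<\gamma<1$, eq. 7 gives $\omega_-\to\gamma$ and $\omega_+\to1$. Hence
$$
\Omega_{\lfloor xn\rfloor}\longrightarrow(x-\gamma)^+ .
$$
Only one flat part survives in the limit, and its length is linear in the coupling strengths.

## 8 Discussion

In the continuous system of [7], the interaction $H(x)$ of an entrained solution satisfies $DH''-\Gamma H'+f'=0$. Equations 6 and 26 show what replaces this equation in the phase drift regime. The mean interaction follows the difference analogue of the obstacle problem
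$$
\min\bigl(1-H,\ DH''-\Gamma H'+f'\bigr)=0,\qquad H(0)=H(1)=0 .
$$
In the middle part of the chain the mean interaction thus approaches $\max h$, although $h$ averages to zero over a turn.

Theorem 2 does not cover all solutions of the ideal chain itself, where every link of the middle part is able to slip. Its proof applies to any solution of that chain that satisfies (P3), but we have not excluded solutions in which a positive fraction of the links slip together. For the ideal chain and arbitrary initial states, Theorem 1 gives one side of each relation in eq. 28, with the same constants: the frequency is at most, and the plateau length at least, the stated value. The other side remains open. So do the extensions of Theorem 2 to initial states with many links on the decreasing branch of $h$, and to coupling functions with an even part.

## 9 Conclusions

For monotone natural frequencies and any ratio of the coupling strengths, the transition from phase-locked to phase drift solutions occurs at $\omega_-=\omega_+$ for every initial state, and the entrainment to an end pacemaker is all or none. Beyond the transition, we obtained the limiting averaged frequencies of long chains with weakly irregular links or rounded natural frequencies. For the linear gradient they give the square-root law, the length of the end plateau, and the crossover to a linear law under asymmetric coupling.
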